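# Dynamic Programming and Packing Algorithms for Minimizing Busy Time on Heterogeneous Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study busy time scheduling when machines come in several types. Each job has a release time, a deadline, a length and a height, and must run without preemption. Each machine type has a capacity and a price per unit of busy time. The goal is to schedule all jobs at minimum total cost. Constant-factor approximations were known when there is only one type, when no job has slack in its window, and when all jobs have the same length and height. We give the first one for the general problem. For every fixed $\varepsilon>0$ its ratio is $5+\varepsilon$, and $3+\varepsilon$ when heights are unit. Up to $\varepsilon$, these are the best published ratios for a single type. They also improve the ratios for jobs without slack, which were 9 and 14 even for restricted price lists. The main ingredient is an approximation scheme for an uncapacitated problem in which types and start times are chosen together.

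## 1 Introduction

A server costs money for as long as it is switched on, however little work it is doing. The *busy time* model isolates this effect. Jobs can share a machine up to its capacity, and a machine is paid for whenever at least one of its jobs is running. The model arises in data center power management, in the rental of cloud servers and in optical network design [9, 13, 20].

Most of the literature assumes identical machines. A cloud customer, however, chooses from a catalog. A large machine may be the cheapest way to serve many simultaneous jobs and a very expensive way to serve one. When jobs have slack in their windows, the two decisions interact: the right start time for a job depends on which machines are open, and the right machines depend on the start times.

Consider first a single type. A job with no slack is called an *interval job*, and any other job is *flexible*. The problem is NP-hard already for interval jobs of unit height [20]. Khandekar, Schieber, Shachnai and Tamir [13] gave a 5-approximation for flexible jobs of arbitrary height. Chang, Khuller and Mukherjee [6] gave a 3-approximation for unit heights. Both algorithms work in two phases. They first fix start times so as to minimize the projection of the jobs onto the time axis, and then pack the resulting intervals.

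With several types, Ren and Tang [19] treated interval jobs whose price list has monotone price per unit of capacity. They obtained ratios 9 and 14 for the two directions of monotonicity. Liu and Tang [16] removed this assumption, keeping a constant ratio. For flexible jobs, Calinescu, Călinescu, Davies, Khuller and Zhang [5] gave a constant ratio, even online, provided that all jobs have unit height and the same length.

To our knowledge, no constant ratio was known for flexible jobs of different lengths, even with unit heights. The two-phase method does not give one: we show in Section 2.3 that it can lose a factor $\Omega(\sqrt n)$. We solve the general problem by replacing its first phase.

### 1.1 Problem Definition

There are $n$ jobs. Job $j$ has a *window* $[r_j,d_j]$, a *length* $p_j$ with $0<p_j\le d_j-r_j$, and a *height* $h_j>0$. There is also a list of machine *types*. Type $k$ has *capacity* $g_k$ and *price* $c_k>0$, and any number of machines of each type may be used. All data are rational numbers given in binary, and every job fits on some type.

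A schedule gives each job a machine and a start time $s_j\in[r_j,d_j-p_j]$. The job then runs on that machine during $[s_j,s_j+p_j)$. At no time may the total height of the jobs running on a machine exceed its capacity. The *busy time* of a machine is the measure of the set of times at which it runs some job. The cost of a schedule is the sum, over machines, of price times busy time. We write $OPT$ for the minimum cost.

In the *unit height* case every $h_j$ equals 1, and we may take the capacities to be positive integers.

### 1.2 Our Results

For every fixed $\varepsilon>0$ we give a deterministic polynomial-time algorithm with ratio $5+\varepsilon$, and with ratio $3+\varepsilon$ for unit heights (Theorem 2). The number of types is part of the input, and prices and capacities are unrestricted.

| Jobs, on heterogeneous machines | Earlier ratio | This paper |
|---|---|---|
| Interval jobs, monotone price lists | 9 or 14 [19] | $5+\varepsilon$ |
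| Interval jobs, any price list | $O(1)$ [16] | $5+\varepsilon$ |
| Flexible, unit heights, equal lengths | 16, or 11.55 randomized (online) [5] | $3+\varepsilon$ |
| Flexible, unit heights, any lengths | no constant known | $3+\varepsilon$ |
| Flexible, any heights and lengths | no constant known | $5+\varepsilon$ |

We start from the accounting behind the GreedyTracking algorithm of [6]. There, the first machine is paid for by the projection of the jobs, and each later machine by the work done on its predecessor. With one type, the total work is a constant, so only the projection needs to be optimized.

With many types, we read the same accounting as an objective function. Each type pays for its own projection, and each job pays a fee that depends on the type it chooses. Capacities then disappear. We call the resulting problem the *shadow problem*. Our main technical result is an approximation scheme for it (Theorem 1), which allows arbitrary fees.

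The running time is polynomial for fixed $\varepsilon$, but its exponent is $2^{O(1/\varepsilon^2)}$. We do not claim that the constants 3 and 5 are optimal. Any better packing bound of the same form for one type carries over to many types (Section 4).

### 1.3 Related Work

For one type and interval jobs of unit height, Flammini et al. [9] analyzed FirstFit, and ratio 2 follows from the work of Alicherry and Bhatia [2] and of Kumar and Rudra [15]. Ren and Tang [18] obtained ratio 4 for interval jobs of arbitrary height. Chen [7] recently gave an approximation scheme for fixed parallelism. Online versions are studied in [1, 3, 14]. With many types, the case of unit lengths and unit heights can be solved exactly by the dynamic program of Even et al. [8], as observed in [5].

Several of our tools are borrowed.

- The packing bounds in Lemma 1 are from [6] and [9, 13]. We include their proofs.
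- Dynamic programming over jobs in order of decreasing length, with a small set of candidate start times, is due to Khandekar et al. [13].
- Replacing a capacity by an opening cost and a per-unit fee is standard in facility location [12].
- The division into price bands combines the shifting technique of Hochbaum and Maass [11] with a telescoping of costs similar to that of Goel and Estrin [10].
- Paying for a cut that many existing intervals can afford is in the spirit of Mitchell's guillotine method [17]. We bound the number of cuts as one bounds node splits in a B-tree [4].

## 2 Busy time scheduling from a placement

### 2.1 Notation and Preliminaries

**Definition 1.** Let $X$ be a set of jobs with fixed start times. Its *shadow* is the union of the intervals of its jobs. Its *span* $Sp(X)$ is the measure of the shadow. Its *mass* is $m(X)=\sum_{j\in X}h_jp_j$.

**Definition 2.** A *track* is a set of jobs whose intervals are pairwise disjoint. Its length is the sum of their lengths.

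**Observation 1.** If a schedule runs the jobs $X$ on machines of type $k$, then the total busy time of these machines is at least $Sp(X)$ and at least $m(X)/g_k$.

Indeed, one of these machines is busy at every point of the shadow, and a busy machine processes mass at rate at most $g_k$.

Throughout the paper, $\beta=2$ in the unit height case and $\beta=4$ otherwise.

### 2.2 Packing onto machines of one type

**Lemma 1** ([6, 13])**.** Let $X$ be a set of jobs with fixed start times and heights at most $g$. In polynomial time, $X$ can be packed onto machines of capacity $g$ with total busy time at most $Sp(X)+\beta\,m(X)/g$.

*Proof.* In both cases we form job sets $B_1,B_2,\dots$, one per machine, such that
$$Sp(B_{i+1})\le \beta\,m(B_i)/g. \tag{1}$$
Since $Sp(B_1)\le Sp(X)$, summing (1) bounds their busy time by $Sp(X)$ plus $\beta/g$ times their mass.

*Unit heights.* Repeatedly remove a longest track from $X$, using weighted interval scheduling. Let $B_1$ consist of the first $g$ tracks, $B_2$ of the next $g$, and so on.

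Take an inclusion-minimal subset of $B_{i+1}$ that has the same shadow as $B_{i+1}$, and sort it by start time. Its odd-numbered jobs form a track, and so do its even-numbered jobs. One of these tracks has length at least $Sp(B_{i+1})/2$. It was available when each of the $g$ tracks of $B_i$ was chosen. Hence $m(B_i)\ge g\cdot Sp(B_{i+1})/2$.

*Arbitrary heights.* Give each job with $h_j>g/4$ a machine of its own. Its busy time is $p_j\le 4h_jp_j/g$. Take the other jobs in order of non-increasing length, and put each in the first set $B_i$ in which it fits.

Let $j\in B_{i+1}$. At some time in the interval of $j$, jobs of $B_i$ of length at least $p_j$ have total height more than $3g/4$. Stretch every job of $B_i$ by a factor 3 about its midpoint. Each of the jobs just mentioned then covers the whole interval of $j$. So the stretched jobs have total height more than $3g/4$ throughout the shadow of $B_{i+1}$. Integrating gives $\frac{3g}{4}Sp(B_{i+1})\le 3\,m(B_i)$. ∎

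### 2.3 The shadow problem

**Definition 3.** An instance of the *shadow problem* consists of jobs with windows and lengths, types with prices, *fees* $f_{jk}\in[0,\infty]$, and finite *penalties* $\pi_j\ge0$. A *placement* either *drops* job $j$ or gives it a type and a start time in $[r_j,d_j-p_j]$. If $X_k$ is the set of jobs given type $k$, the cost of the placement is
$$\sum_k c_k\,Sp(X_k)\;+\;\sum_k\sum_{j\in X_k}f_{jk}\;+\sum_{j\text{ dropped}}\pi_j .$$

For a busy time instance we use the fees
$$f_{jk}=\begin{cases}\beta\,c_kh_jp_j/g_k&\text{if }h_j\le g_k,\\ \infty&\text{otherwise.}\end{cases}\tag{2}$$

**Lemma 2.** With the fees (2) and any penalties, the following hold.

1. Some placement has cost at most $(1+\beta)\,OPT$.
2. A placement of finite cost that drops no job can be turned, in polynomial time, into a schedule of no greater cost.

*Proof.* If $X_k$ has finite fees, then type $k$ contributes exactly
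$$c_k\big(Sp(X_k)+\beta\,m(X_k)/g_k\big)$$
to the cost of the placement. For the first part, take types and start times from an optimal schedule and apply Observation 1 to each type. For the second part, apply Lemma 1 to each $X_k$. ∎

The next example shows why types and start times must be chosen together. Let $N\ge2$. There is a small type with capacity 1 and price 1, and a large type with capacity $N^2$ and price $N$. All heights are 1. For $i=1,\dots,N$, put $\ell_i=1+i/N$. Create one interval job with window $[3i,3i+\ell_i]$, and $N$ flexible jobs of length $\ell_i$ with window $[0,3i+\ell_i]$.

The only way to minimize the overall span is to run each flexible job of length $\ell_i$ together with the $i$th interval job. Then $N+1$ jobs coincide in each of $N$ disjoint intervals, and every packing costs more than $N^2$.

Instead, we can start all flexible jobs at time 0 on one large machine and run the interval jobs on a small one. This costs at most $4N$. So minimizing the span first loses a factor $N/4=\Omega(\sqrt n)$, however the second phase is carried out.

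## 3 An approximation scheme for the shadow problem

If many types have the same price, the shadow problem contains set cover: give all jobs the same interval, and use fees 0 and $\infty$. We therefore assume that the prices are spread out. Section 4 shows that this costs almost nothing for busy time. Let $\eta$ be the reciprocal of a positive integer.

**Theorem 1.** Suppose that the prices are distinct integer powers of $1+\eta$. For fixed $\eta$, a placement whose cost is at most $(1+\eta)^2$ times the optimum can be found in polynomial time.

### 3.1 Preprocessing: Restricting the Start Times

Let $\mathcal S$ be the set of all values $r_j$ and $d_j-p_j$.

**Lemma 3.** Every placement can be changed, without increasing its cost, so that all start times lie in $\mathcal S$.

*Proof.* Let $[a,b)$ be a maximal interval of the shadow of $X_k$, and let $Y\subseteq X_k$ be the jobs that run in it. Put $a'=\min_{j\in Y}(d_j-p_j)$, so that $a'\ge a$.

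Restart each $j\in Y$ at $\max\{r_j,a'\}$. This time lies in $\mathcal S$ and in $[r_j,d_j-p_j]$. Since $r_j+p_j\le b$ and $p_j\le b-a$, the job now ends no later than $a'+(b-a)$. So the span of $Y$ is still at most $b-a$.

Do this for every maximal interval and every type. No span increases, and the fees and penalties are unchanged. ∎

### 3.2 Overview of the Algorithm

We group the types into *bands* of comparable price. Wherever an expensive type is in use, the types of all lower bands can usually be opened at little extra cost. This lets us solve the bands independently. Each job then follows the highest band that does not drop it.

Within a band we process the jobs from longest to shortest, and record the shadows built so far. These records can become too large. Moreover, a long job does not separate the short jobs on its two sides, because a short job whose window crosses it may prefer a different type.

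We therefore pay for separation. A *cut* at time $t$ opens every type of the band on a short interval around $t$. Every remaining job whose window contains $t$ can then take its cheapest option, and the two sides become independent. A cut is needed only after many disjoint, longer jobs have been placed, and those jobs pay for it.

### 3.3 Processing a Single Band

**Definition 4.** A *free option* for job $j$ is a type $k$ with $f_{jk}=0$, or dropping $j$ if $\pi_j=0$. An instance is *reduced* if every job has a free option.

Fix a reduced instance with $\kappa$ types. Let $C$ be the sum of their prices, let $c_{\min}$ be the least price, and put
$$q=\left\lceil \frac{2C}{\eta\,c_{\min}}\right\rceil .$$
Number the jobs so that $p_1\ge p_2\ge\dots\ge p_n$. Choose $a_0<\min_j r_j$ and $b_0>\max_j d_j$. Let $\mathcal E$ consist of $a_0$, $b_0$, and all points $s$ and $s+p_j$ with $s\in\mathcal S$. Then $|\mathcal E|=O(n^2)$.

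**Definition 5.** A *state* is a tuple $(i,a,b,V)$ with the following properties.

- $1\le i\le n+1$, and $a<b$ are points of $\mathcal E$. We call $(a,b)$ the *cell* of the state.
- $V=(V_k)_k$, where each $V_k\subseteq[a,b)$ is a union of half-open intervals with endpoints in $\mathcal E$.
- $V$ has at most $4q$ breakpoints. A *breakpoint* is a pair $(t,k)$ such that $a<t<b$ and $t$ is an endpoint of a maximal interval of $V_k$.

Job $j$ is *pending* in this state if $j\ge i$ and $a<r_j<d_j<b$.

The initial state is $(1,a_0,b_0,V)$ with every $V_k$ empty. States with $i=n+1$ are terminal. In any other state the following moves are available, each with a *charge*.

- **Skip.** If job $i$ is not pending, go to $(i+1,a,b,V)$. The charge is 0.
- **Drop.** If job $i$ is pending, drop it and go to $(i+1,a,b,V)$. The charge is $\pi_i$.
- **Place.** If job $i$ is pending, give it a type $k$ and a start time $s\in\mathcal S\cap[r_i,d_i-p_i]$. Go to $(i+1,a,b,V')$, where $V'$ is obtained by adding $[s,s+p_i)$ to $V_k$. The charge is $f_{ik}+c_k\,\big|[s,s+p_i)\setminus V_k\big|$. The move is allowed only if $V'$ has at most $4q$ breakpoints.
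- **Cut.** Choose $t\in\mathcal E$ with $a<t<b$. Every pending job $j$ with $r_j\le t\le d_j$ takes a free option. If that option is a type, the job starts at $\max\{r_j,t-p_j\}$. Go to both $(i,a,t,V\cap[a,t))$ and $(i,t,b,V\cap[t,b))$, where the intersection is taken in each $V_k$. The charge is $2Cp_i$.

A *run* is a tree of moves from the initial state whose leaves are terminal. Its charge is the sum of the charges of its moves. For a given run, let $P_k$ be the set of jobs that receive type $k$ by a Place move.

**Lemma 4.** Every run defines a placement whose cost is at most the charge of the run. That charge equals the sum of

1. $\sum_k c_k\,Sp(P_k)$,
2. the fees and penalties of the Place and Drop moves, and
3. the charges of the cuts.

*Proof.* Every job is pending initially. At each move, a pending job is either settled or remains pending in exactly one successor. No job is pending in a terminal state. So every job is settled exactly once.

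**Claim 4.1.** In each state $(i,a,b,V)$ of the run, $V_k$ is the part of $[a,b)$ covered by the jobs of $P_k$ with index less than $i$.

The jobs placed on the path from the root to this state are recorded in $V$ by construction. Consider any other job of $P_k$ with index less than $i$. It is not placed below the present state, because indices never decrease along a branch. So a cut separates the state in which it is placed from the present state. Its interval therefore lies outside $[a,b)$. This proves the claim.

By the claim, a Place move pays for exactly that part of its interval which is not covered by jobs of $P_k$ with smaller index. For type $k$ these payments sum to $c_kSp(P_k)$. This gives the formula for the charge.

Now consider a job $j$ that receives a type in a cut at $t$, made in a state with index $i$. Its start time $\max\{r_j,t-p_j\}$ is at most $d_j-p_j$, because $t\le d_j$, so it is feasible. It also lies in $[t-p_j,t]$, because $r_j\le t$. Since $p_j\le p_i$, the job runs inside $[t-p_i,t+p_i)$.

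The jobs settled by this cut thus add at most $2p_i$ to the span of each type, and they pay no fee or penalty. The charge $2Cp_i$ covers them. ∎

**Lemma 5.** Some run has charge at most $1+\eta$ times the cost of an optimal placement.

*Proof.* By Lemma 3, fix an optimal placement with start times in $\mathcal S$. Let $X_k$ be its jobs of type $k$. We build a run by the following rule in each non-terminal state.

- If $V$ has at least $4q-1$ breakpoints, cut at the time $t$ of a median breakpoint. At most $2q$ breakpoints lie strictly on either side of $t$, so each new state has at most $2q$.
- Otherwise, skip job $i$ if it is not pending. If it is pending, drop it or place it exactly as the optimal placement does.

A Place move adds at most two breakpoints, so these moves are allowed.

We have $P_k\subseteq X_k$, with the same start times. So the first two terms in Lemma 4 sum to at most the optimum. It remains to bound the charges of the cuts.

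Call a job of $P_k$ *fresh* if its interval is disjoint from $V_k$ when it is placed. By Claim 4.1, a fresh job is disjoint from all jobs of $P_k$ with smaller index. Hence the fresh jobs of each type form a track inside the shadow of $X_k$, and
$$c_{\min}\sum_{j\text{ fresh}}p_j\;\le\;\sum_k c_k\,Sp(X_k). \tag{3}$$

Placing a job that is not fresh does not increase the number of breakpoints. Such a job lies strictly inside the cell, and it only extends or merges existing maximal intervals.

Every cell begins with at most $2q$ breakpoints, and it is cut only when it has at least $4q-1$. So at least $q$ fresh jobs are placed in the cell between its creation and its cut. If the cut is made at index $i$, these jobs have smaller indices, so each has length at least $p_i$. The charge $2Cp_i$ is therefore at most $2C/q$ times their total length.

Each fresh job is placed in only one cell, so it is counted for at most one cut. By (3), the cuts are charged at most
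$$\frac{2C}{q}\sum_{j\text{ fresh}}p_j\;\le\;\frac{2C}{q\,c_{\min}}\sum_k c_k\,Sp(X_k)\;\le\;\eta\sum_k c_k\,Sp(X_k).$$
This is at most $\eta$ times the optimum. ∎

**Lemma 6.** For a reduced instance, a placement of cost at most $1+\eta$ times the optimum can be found with $(\kappa n+1)^{O(q)}$ arithmetic operations.

*Proof.* Let $F$ be 0 on terminal states. On any other state, let $F$ be the minimum, over the available moves, of the charge of the move plus the values of $F$ at its successors. Each move increases $i$ or shrinks the cell, so $F$ is well defined. Its value at the initial state is the least charge of a run.

The tuple $V$ is determined by its breakpoints and by the set of types with $a\in V_k$. So there are at most
$$(n+1)\,|\mathcal E|^2\,2^{\kappa}\,(\kappa|\mathcal E|+1)^{4q}$$
states, and $\kappa\le q$. Each state has $O(\kappa n+n^2)$ moves. We can thus compute a run of least charge within the stated bound. Lemmas 4 and 5 give the guarantee. ∎

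### 3.4 Combining the Bands

Now let $I$ be an instance as in Theorem 1, and write $\operatorname{opt}(\cdot)$ for the optimum of a shadow instance. Name each type by its exponent, so that $c_k=(1+\eta)^k$.

Put $L=2/\eta^3$ and choose an *offset* $o\in\{0,\dots,L-1\}$. Two types belong to the same *band* if they have the same value of $\lfloor(k-o)/L\rfloor$. Let $\mathcal K_1,\dots,\mathcal K_z$ be the nonempty bands, in order of increasing price. For each job $j$ define
$$\mu_{j,0}=\pi_j,\qquad \mu_{j,u}=\min\Big\{\mu_{j,u-1},\ \min_{k\in\mathcal K_u}f_{jk}\Big\}\quad(1\le u\le z).$$
All these values are finite. Put $Z_0=\sum_j\mu_{j,z}$.

**Definition 6.** The instance $I_u$ has all the jobs and the types $\mathcal K_u$. Its fees are $f_{jk}-\mu_{j,u}$, and its penalties are $\mu_{j,u-1}-\mu_{j,u}$.

These fees and penalties are nonnegative, and for each job at least one of them is zero. So $I_u$ is reduced. The definition is chosen so that the payments of a job telescope.

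**Observation 2.** Suppose that job $j$ has type $k$ in $I_u$ and is dropped in $I_{u+1},\dots,I_z$. Then its fee and penalties in $I_u,\dots,I_z$ sum to $f_{jk}-\mu_{j,z}$. If $j$ is dropped in all of $I_1,\dots,I_z$, its penalties sum to $\pi_j-\mu_{j,z}$.

**Lemma 7.** Placements for $I_1,\dots,I_z$ of total cost $Z$ can be combined into a placement for $I$ of cost at most $Z_0+Z$.

*Proof.* Give each job the type and start time that it has in the highest band that does not drop it. If every band drops it, drop it.

The shadow of each type is contained in its shadow in its own band. By Observation 2, and since payments in lower bands are nonnegative, job $j$ pays at most $\mu_{j,z}$ more than it paid in all the bands together. ∎

**Lemma 8.** For some offset, $Z_0+\sum_u\operatorname{opt}(I_u)\le(1+\eta)\operatorname{opt}(I)$.

*Proof.* Fix an optimal placement for $I$, with job sets $X_k$. We derive placements for all the $I_u$.

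A job dropped in $I$ is dropped in every band. A job with a type in $\mathcal K_u$ keeps its type and start time in $I_u$, and is dropped in all higher bands. In each lower band it takes a free option, with the same start time if that option is a type. By Observation 2, $Z_0$ plus all fees and penalties in the bands equals the total of the fees and penalties paid in $I$.

In these placements, the shadow of type $l$ is covered by the shadow of $X_l$ and the shadows of the sets $X_k$ with $k$ in a higher band. Therefore
$$Z_0+\sum_u\operatorname{opt}(I_u)\;\le\;\operatorname{opt}(I)+\sum_k Sp(X_k)\sum_{l\text{ in a lower band than }k}c_l. \tag{4}$$

Choose the offset uniformly at random. Types $k$ and $k-d$ lie in different bands with probability at most $d/L$. There is at most one type with each exponent. So the inner sum in (4) has expectation at most
$$\frac{c_k}{L}\sum_{d\ge1}d\,(1+\eta)^{-d}=\frac{c_k}{L}\cdot\frac{1+\eta}{\eta^2}\le\eta\,c_k .$$
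For some offset, the last term of (4) is thus at most $\eta\sum_kc_kSp(X_k)\le\eta\operatorname{opt}(I)$. ∎

*Proof of Theorem 1.* For each of the $L$ offsets, solve every band by Lemma 6 and combine the results by Lemma 7. Return the cheapest placement found. For the offset of Lemma 8, the cost is at most
$$Z_0+(1+\eta)\sum_u\operatorname{opt}(I_u)\;\le\;(1+\eta)^2\operatorname{opt}(I).$$

A band has $\kappa\le L$ types and satisfies $C/c_{\min}\le L(1+\eta)^L\le Le^{2/\eta^2}$. Hence $q=2^{O(1/\eta^2)}$. The number of nonempty bands is at most the number of types, and all numbers computed have polynomial size. So the running time is polynomial for fixed $\eta$. ∎

## 4 A $(5+\varepsilon)$-approximation for busy time

We now return to the scheduling problem. Given $\varepsilon>0$, put $\eta=1/\lceil35/\varepsilon\rceil$.

**Algorithm 1.** *ShadowPacking.*

1. Round every price up to an integer power of $1+\eta$. Among the types with the same rounded price, keep only one of largest capacity.
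2. Using the rounded prices, define fees by (2). Let $A$ be the cost of running each job alone on a machine of the largest capacity. Set every penalty to $21A$.
3. Compute a placement by Theorem 1.
4. For each type $k$, pack the jobs placed on $k$ by Lemma 1.

**Theorem 2.** For every fixed $\varepsilon>0$, ShadowPacking runs in polynomial time and returns a schedule of cost at most $(5+\varepsilon)\,OPT$. If all heights are unit, the cost is at most $(3+\varepsilon)\,OPT$.

*Proof.* Let $OPT'$ be the optimum after Step 1. In an optimal schedule for the original instance, replace each machine by one of the retained type with the same rounded price. No capacity decreases, and no price grows by more than a factor $1+\eta$. Hence $OPT'\le(1+\eta)\,OPT$. Also $OPT'\le A$.

The rounded prices are distinct powers of $1+\eta$, and they have polynomial encoding length. By Lemma 2 and Theorem 1, Step 3 finds a placement of cost at most
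$$(1+\eta)^2(1+\beta)\,OPT'\le20A .$$
This placement drops no job and uses no infinite fee. By Lemma 2, Step 4 turns it into a schedule of no greater cost. Returning to the original prices cannot increase the cost.

Since $\eta\le1$ and $1+\beta\le5$, the ratio is at most
$$(1+\eta)^3(1+\beta)\;\le\;(1+7\eta)(1+\beta)\;\le\;1+\beta+\varepsilon .$$
Substituting $\beta=4$ and $\beta=2$ gives the two bounds. ∎

The proof uses nothing about packing beyond the inequality of Lemma 1. Suppose that a polynomial-time algorithm for one type guarantees busy time at most $\alpha\,Sp(X)+\beta'm(X)/g$, for constants $\alpha,\beta'>0$. Use $\beta'/\alpha$ in place of $\beta$ in (2), and adjust $\eta$ and the penalties accordingly. The best placement then costs at most $(1+\beta'/\alpha)\,OPT'$, and packing loses a factor of at most $\alpha$. This gives ratio $\alpha+\beta'+\varepsilon$ for any number of types.

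Some constant loss is unavoidable for arbitrary heights. When there is one type and all jobs have the same interval, the problem is bin packing. So no ratio below $3/2$ is possible unless P = NP.
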